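\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}\newcommand{\X}{\mathcal X}\newcommand{\PP}{\mathcal P}
\newcommand{\p}{\mathfrak p}\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\be}{\mathbf e}\newcommand{\Tr}{\operatorname{Tr}}

\title[Dirichlet $L$ values modulo primes]{Non-vanishing and linear independence of values of Dirichlet $L$ functions modulo primes}
\author{Claude}
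\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The residue of $L(k+1-p,\chi)$ modulo a prime $p$ is the counterpart in characteristic $p$ of the non-critical value $L(k,\chi)$. Consider the characters whose conductors are composed of the primes of a fixed finite set. Washington and Friedman proved that this residue is invertible once the conductor exceeds a bound depending on $p$. We show that a single bound $Q$ serves for all primes $p$ outside a set of upper density $O(Q^{-c})$. We also study these residues in the ring $\prod_p\F_p/\bigoplus_p\F_p$. In every weight $k$, we prove that they are irrational over $\Q(\chi)$ for almost all characters of prime conductor, and that the Hurwitz values of denominator $q$ span a space of dimension $\gg(q/\log q)^{2/3}$. The proofs rest on a determinant divisible by many primes and on an interpolation lemma for difference equations.
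\end{abstract}
\maketitle

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character and $k\geq1$ an integer. Throughout this paper we work with the non-critical parity
\begin{equation}\label{parity}
\chi(-1)=(-1)^{k-1}.
\end{equation}
In 2001, Ball and Rivoal \cite{BR} proved that the odd zeta values span an infinite-dimensional $\Q$-vector space. Fischler \cite{Fi} replaced their logarithmic lower bound with a power, and Mistiaen \cite{Mi} extended this to all characters.

\begin{theorem}
(Fischler, Mistiaen). Fix $\chi$, of conductor $q$. The values $L(k,\chi)$ with $2\leq k\leq s$ satisfying \eqref{parity} span a space of dimension $\gg_\chi\sqrt{s/\log s}$ over $\Q(e^{2\pi i/\varphi(q)})$.
\end{theorem}

One may instead fix the weight and let the modulus grow, as in the Chowla--Milnor conjecture. Jia Li \cite{Li} recently obtained the following bound.

\begin{theorem}\label{thmLi}
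(Li, 2026). Fix $k\geq2$. The numbers $\zeta(k,a/q)-(-1)^k\zeta(k,1-a/q)$, with $1\leq a<q$ prime to $q$, span a $\Q$-vector space of dimension $\gg_k\sqrt{q/\log q}$.
\end{theorem}

According to \cite{Li,Xi}, a formal development released by OpenAI in December 2026 proves the algebraic independence of all the complex values $L(k,\chi)$ with $k\geq2$ satisfying \eqref{parity}. An announcement by Davidson concerning $p$-adic values is reported in \cite{pH}. We have not examined these works and do not use them. Such statements give no information on the behaviour of $L$ values modulo a varying prime, which is our subject.

\smallskip
Let $\chi$ have conductor $q>1$, and let $p\geq k+3$ be a prime not dividing $q$. The algebraic number
\[
L(k+1-p,\chi)=-\frac{B_{p-k,\chi}}{p-k}
\]
is $p$-integral. It is congruent modulo $p$ to the Kubota--Leopoldt value $L_p(k,\chi\omega^{1-k})$, where $\omega$ is the Teichm\"uller character \cite[Theorem 5.11 and Corollary 5.13]{Wa2}. We call $p$ \emph{irregular for} $(k,\chi)$ if some prime ideal above $p$ divides $L(k+1-p,\chi)$. The analogous primes for $\zeta(3)$ are the Wolstenholme primes. One expects irregular primes to be very rare.

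For a finite non-empty set $S$ of primes, let $\X(S)$ be the set of non-trivial primitive characters whose conductor has all its prime factors in $S$. The work of Washington \cite{Wa1} and Friedman \cite{Fr} on class numbers in cyclotomic towers contains the following result; see also Sinnott \cite{Si}.

\begin{theorem}\label{thmWF}
(Washington, 1978; Friedman, 1982). Fix $k\geq1$ and a prime $p\geq k+3$ outside $S$. Then $p$ is irregular for $(k,\chi)$ for only finitely many $\chi\in\X(S)$ satisfying \eqref{parity}.
\end{theorem}

The finite set depends on $p$. So for a given character, this theorem does not rule out that every large prime is irregular. Our main result removes the dependence on $p$ for all but a small proportion of primes.

\begin{theorem}\label{main}
For every $S$ there are constants $c,C>0$ with the following property. Let $Q\geq1$, and let $\mathcal E(Q)$ be the set of primes $p\notin S$ that are irregular for at least one pair $(k,\chi)$ satisfying \eqref{parity}, where
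\[
\chi\in\X(S)\ \text{has conductor}\ q\geq Q,\qquad 1\leq k\leq\min(q^c,p-3).
\]
Then $\mathcal E(Q)$ has upper density at most $CQ^{-c}$ in the set of primes.
\end{theorem}

To state linear independence results, we use the $\Q$-algebra $\A=\prod_p\F_p\big/\bigoplus_p\F_p$. It is the home of the finite multiple zeta values of Kaneko and Zagier \cite{Ka}; see \cite{LZ} for irrationality questions in it. Put
\[
L_\A(k,\chi)=\big(L(k+1-p,\chi)\bmod p\big)_p\in\A\otimes_\Q\Q(\chi).
\]
Let $\delta(k,\chi)$ be the dimension of the $\Q(\chi)$-vector space spanned by $1$ and the elements $L_\A(k,\chi')$, where $\chi'$ runs through the Galois conjugates of $\chi$. Thus $\delta(k,\chi)\geq2$ if and only if $L_\A(k,\chi)\notin\Q(\chi)$.

\begin{theorem}\label{thmindiv}
Fix $k\geq1$ and consider primitive characters $\chi$ satisfying \eqref{parity}, of conductor $q$.
\begin{enumerate}
\item[$(i)$] There is $c=c(S)>0$ such that $\delta(k,\chi)\geq q^c$ for all but finitely many $\chi\in\X(S)$.
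\item[$(ii)$] Among those of prime conductor $q\leq Y$, the proportion with $\delta(k,\chi)\geq\exp\big((\log q)^{1/6}\big)$ tends to $1$ as $Y\to+\infty$.
\end{enumerate}
\end{theorem}

Lastly, we prove an analogue of Theorem \ref{thmLi}, with exponent $2/3$. Here $B_n(y)$ is the $n$-th Bernoulli polynomial.

\begin{theorem}\label{thmCM}
There is an absolute constant $c>0$ such that, for all $k\geq1$ and $q\geq3$, the elements
\[
1\quad\text{and}\quad\big(B_{p-k}(a/q)-B_{p-k}\bmod p\big)_p,\quad 1\leq a<q,
\]
span a $\Q$-subspace of $\A$ of dimension at least $c\,\big(q/(k\log q)\big)^{2/3}$.
\end{theorem}

\begin{remark}
The set $\mathcal E(Q)$ is a union over infinitely many characters. If $p\notin S\cup\mathcal E(Q)$, then for all pairs $(k,\chi)$ in Theorem \ref{main} simultaneously, $L_p(s,\chi\omega^{1-k})$ is a unit for every $s\in\Z_p$. In particular, the Iwasawa $\lambda$-invariants of all these functions vanish.
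\end{remark}

\begin{remark}
These results fall short of what is expected. For a fixed character we obtain a small upper density of irregular primes, not density zero. We prove nothing for the zeta function or for quadratic characters, and the dimension in Theorem \ref{thmCM} should be of order $\varphi(q)$. We make no new claim about the complex values $L(k,\chi)$.
\end{remark}

\section{Structure of the proof}

For a prime $p\geq k+3$, put
\[
H_p(y)=\frac{B_{p-k}(y)-B_{p-k}}{p-k}.
\]
This polynomial has $p$-integral coefficients, by the von Staudt--Clausen theorem. It satisfies
\begin{equation}\label{Hp}
H_p(0)=0,\qquad H_p(y+1)-H_p(y)=y^{p-1-k},\qquad H_p(1-y)=(-1)^{k-1}H_p(y).
\end{equation}

\begin{notation}
In Sections 2 to 6, we fix $k\geq1$ and $q\geq3$, and we write $G=(\Z/q\Z)^\times$. For $p\nmid q$ and $a\in\Z$, let $\theta_p(a)\in\F_p$ be the residue of $H_p(\{a/q\})$, where the braces denote the fractional part. For a character $\psi$ of $G$, let
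\[
S_p(\psi)=\sum_{a\in G}\psi(a)\theta_p(a)\in\Z[\psi]/p\Z[\psi].
\]
We write $e(z)=e^{2\pi iz}$ and $d_\nu=\operatorname{lcm}(1,\dots,\nu)$. The letter $\K$ denotes a number field inside $\C$, and $\OO$ its ring of integers. In these sections all implied constants are absolute.
\end{notation}

By \eqref{Hp}, we have
\begin{equation}\label{thetaparity}
\theta_p(0)=0,\qquad\theta_p(-a)=(-1)^{k-1}\theta_p(a).
\end{equation}
For $\chi$ of conductor $q$, the formula $B_{n,\chi}=q^{n-1}\sum_{a=1}^q\chi(a)B_n(a/q)$ gives
\begin{equation}\label{LS}
L(k+1-p,\chi)\equiv-q^{-k}S_p(\chi)\pmod p.
\end{equation}

For a set $\PP$ of prime ideals of $\OO$, let $\vartheta(\PP,X)$ be the sum of $\log\mathrm N\p$ over those $\p\in\PP$ that lie above a prime $p\leq X$. We use two consequences of the prime number theorem. If $\vartheta(\PP,X)\leq(\varepsilon+o(1))X$, the primes below $\PP$ have upper density at most $\varepsilon$. If $\PP$ contains all but finitely many prime ideals, then $\vartheta(\PP,X)\sim[\K:\Q]X$.

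\smallskip
In Section 3, we state Proposition \ref{key}. It bounds the number of primes for which the $\theta_p(a)$ satisfy a given system of linear relations. We then lift the sequences $x\mapsto H_p(b/q+cx/\tau)\bmod p$ to characteristic zero, cancelling their denominators with a polynomial of low degree. Such polynomial factors play the same role in \cite{Fi,Mi} and \cite[Lemma 4.1]{Li}. The use of several dilations $c$ is suggested by \cite{FSZ}.

In Section 4, we prove an interpolation lemma for these lifts. It takes the place of Shidlovskii's lemma \cite{Sh}, with shifts instead of derivatives.

In Section 5, we obtain a non-zero determinant of controlled size. A sequence that is $p$-periodic modulo $p$ is determined by $p$ of its terms, so each prime satisfying the relations divides this determinant to a high power. This is the principle of the determinant method of Heath-Brown \cite{HB} and Salberger \cite{Sa}. It is also close to Ruzsa's work on congruence-preserving sequences \cite{Ru}.

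In Section 6, we specialize to relations that are invariant under $G$. We bound the number of primes satisfying such a relation, and we show that none does when $q$ exceeds a suitable power of $p$. The second argument follows Sinnott \cite{Si}.

In Section 7, we deduce the three theorems.

\section{A family of integer sequences}

In Subsection 3.1 we state the main technical result. In Subsection 3.2 we construct the sequences used in its proof.

\subsection{Statement of the proposition}

Let $\tau$ be a positive divisor of $q$. A \emph{pattern} $\Phi$ is a finite list of triples $(\lambda_t,b_t,c_t)$, where $\lambda_t$ is a root of unity in $\K$ and $b_t,c_t$ are integers with $0\leq b_t<q$ and $c_t\geq1$. Its \emph{length} is $\sum_tc_t$. We put
\[
y_t(x)=\frac{b_t}q+\frac{c_tx}\tau,\qquad
\Phi^{(p)}(x)=\sum_t\lambda_t\,\theta_p\big(qy_t(x)\big),\qquad
\Phi^*(z)=\sum_t\lambda_tc_t^{1-k}\frac{e(b_t/q)z^{c_t}}{1-e(b_t/q)z^{c_t}}.
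\]
The function $\Phi^{(p)}:\Z\to\OO/p\OO$ is $\tau$-periodic. Patterns $\Phi_1,\dots,\Phi_\rho$ are called \emph{independent} if $\Phi_1^*,\dots,\Phi_\rho^*$ are linearly independent over $\C$.

\begin{proposition}\label{key}
Let $\Phi_1,\dots,\Phi_\rho$ be independent patterns of length at most $P$. Let $d\geq0$ and $D\geq1$ be integers. Let $u_{i,l}:\Z\to\OO$ be $\tau$-periodic functions, for $1\leq i\leq\rho$ and $0\leq l\leq d$. Let $B\geq D$ bound the absolute values of all conjugates of their values.

Let $\PP$ be the set of prime ideals $\p$, above primes $p\geq k+3$ not dividing $q$, for which there exist $\xi_1,\dots,\xi_d\in\OO/\p$ with
\begin{equation}\label{exceptional}
D\,\Phi_i^{(p)}(x)\equiv u_{i,0}(x)+\sum_{l=1}^d\xi_l\,u_{i,l}(x)\pmod\p\qquad(1\leq i\leq\rho,\ x\in\Z).
\end{equation}
Then, for every $X\geq3\rho^2\tau$,
\[
\vartheta(\PP,X)\ll[\K:\Q]\,(d+1)\,\big(\gamma X\log q+\log B\big),\qquad\text{where}\quad\gamma=\frac{d+1}\rho+\frac{kP}\tau.
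\]
\end{proposition}

Notice that $q$ enters only through $\log q$. This will allow us to treat conductors larger than the primes being counted.

The proof runs until the end of Section 5. If $\gamma>1/7$, Chebyshev's bound suffices, so we assume $\gamma\leq1/7$. We set
\[
N=\tau\Big\lceil\frac{2X}\tau\Big\rceil,\qquad
M_0=\Big\lfloor\frac{(d+1)(N+\rho\tau)}\rho\Big\rfloor,\qquad
M=M_0+\frac{(k+1)PN}\tau+(2k+1)\rho^2P.
\]
Then $2X\leq N\leq3X$. The three terms of $M$ are at most $4(d+1)X/\rho$, $6kPX/\tau$ and $kPX/\tau$ respectively, so
\begin{equation}\label{Mbound}
M\leq7\gamma X\leq X.
\end{equation}

\subsection{Lifting to characteristic zero}

For an integer $\nu\geq1$ and a real number $y>0$, define
\[
w_\nu(y)=\frac{q^{2\nu}d_\nu}{\nu!}\prod_{m=1}^\nu(y-m),\qquad h(y)=\sum_{1\leq m<y}\frac1{(y-m)^k}.
\]
We have $h(y+1)-h(y)=y^{-k}$.

\begin{lemma}\label{lift}
Let $y\in\frac1q\Z$ with $0<y<\nu+1$.
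\begin{enumerate}
\item[$(i)$] The numbers $w_\nu(y)$ and $w_\nu(y)^{k+1}h(y)$ are integers.
\item[$(ii)$] We have $|w_\nu(y)|\leq(3q^2)^\nu$ and $0\leq h(y)\leq\nu q^k$.
\item[$(iii)$] For every prime $p\geq k+3$ not dividing $q$,
\[
w_\nu(y)^{k+1}H_p(y)\equiv w_\nu(y)^{k+1}\theta_p(qy)+w_\nu(y)^{k+1}h(y)\pmod p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For $y\in\frac1q\Z$, we have $q^{2r}\binom yr\in\Z$. Indeed, $\binom yr$ is integral at every prime not dividing $q$, and $r!$ has valuation at most $r$ at the other primes. For $1\leq m\leq\nu$, there is a polynomial identity
\[
\frac{w_\nu(y)}{y-m}=q^{2\nu}\binom{y-1}{m-1}\binom{y-m-1}{\nu-m}\cdot d_\nu\int_0^1s^{m-1}(1-s)^{\nu-m}\,ds.
\]
The last factor is an integer, so this polynomial maps $\frac1q\Z$ into $q^2\Z$. Hence $w_\nu(y)$ is an integer multiple of $qy-qm$. Moreover
\begin{equation}\label{wh}
w_\nu(y)^{k+1}h(y)=\sum_{1\leq m<y}w_\nu(y)\Big(\frac{w_\nu(y)}{y-m}\Big)^k
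\end{equation}
is a sum of integers.

$(ii)$ If $j\leq y\leq j+1$ with $0\leq j\leq\nu$, then $\prod_m|y-m|\leq j!\,(\nu-j)!\leq\nu!$. We conclude with $d_\nu\leq3^\nu$ \cite{Ha}. The sum $h(y)$ has at most $\nu$ terms, each at most $q^k$.

$(iii)$ By \eqref{Hp}, we have $H_p(y)=H_p(\{y\})+\sum_{1\leq m<y}(y-m)^{p-1-k}$. Multiply by $w_\nu(y)^{k+1}$ and compare with \eqref{wh} term by term. If $p\nmid qy-qm$, the two terms agree modulo $p$ by Fermat's theorem. Otherwise $p$ divides $w_\nu(y)$, and both terms vanish modulo $p$.
\end{proof}

For $1\leq i\leq\rho$, let $t$ run through the triples of $\Phi_i$, and put $\nu_t=c_tN/\tau$. Define
\[
W_i(x)=\prod_tw_{\nu_t}\big(y_t(x)\big)^{k+1}\in\Q[x],\qquad
h_i(x)=\sum_t\lambda_th\big(y_t(x)\big)\quad(x\geq1).
\]
We also set $W_0=1$. Then $\deg W_i\leq(k+1)PN/\tau$. For integers $1\leq x\leq N$ we have $0<y_t(x)<\nu_t+1$. So Lemma \ref{lift} gives $W_i(x)\in\Z$, $W_i(x)h_i(x)\in\OO$, and
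\begin{equation}\label{congr}
W_i(x)\Phi_i^{(p)}(x)+W_i(x)h_i(x)\equiv W_i(x)\sum_t\lambda_tH_p\big(y_t(x)\big)\pmod p.
\end{equation}
If $p>M$ and $p\nmid q$, the right-hand side is a polynomial in $x$ with $p$-integral coefficients, since $\nu_t\leq M$. Its residue then depends only on $x\bmod p$.

\section{An interpolation lemma}

In Subsection 4.1 we state the lemma. In Subsection 4.2 we study a difference operator, and in Subsection 4.3 we give the proof.

\subsection{Statement}

Let $\be_0,\dots,\be_\rho$ be the standard basis of $\K(x)^{\rho+1}$. Let $\bA=(A_0,\dots,A_\rho)$ have no pole at positive integers. For integers $x\geq1$, put
\begin{align*}
E_0(\bA,x)&=DA_0(x)+\sum_{i=1}^\rho A_i(x)\big(u_{i,0}(x)+Dh_i(x)\big),\\
E_l(\bA,x)&=\sum_{i=1}^\rho A_i(x)u_{i,l}(x)\qquad(1\leq l\leq d).
\end{align*}
We call $\bA$ \emph{admissible} if $A_i\in W_i\K[x]$ for $0\leq i\leq\rho$. Its degree is $\max_i\deg A_i$.

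\begin{lemma}\label{interp}
For all $v_1,\dots,v_N\in\K$ there is an admissible $\bB$ of degree at most $M$ such that
\[
E_0(\bB,x)=v_x\quad\text{and}\quad E_1(\bB,x)=\dots=E_d(\bB,x)=0\qquad(1\leq x\leq N).
\]
\end{lemma}

\subsection{A difference operator}

For integers $x\geq1$ we have $h_i(x+\tau)=h_i(x)+r_i(x)$, where
\[
r_i(x)=\sum_t\lambda_t\sum_{m=0}^{c_t-1}\big(y_t(x)+m\big)^{-k}.
\]
The poles of $r_i$ lie in $(-\infty,0]$. Define
\[
\sigma\bA=\Big(A_0(x+\tau)+\sum_{i=1}^\rho A_i(x+\tau)r_i(x),\ A_1(x+\tau),\ \dots,\ A_\rho(x+\tau)\Big).
\]
Then $\sigma(f\bA)=f(x+\tau)\,\sigma\bA$ for $f\in\K(x)$. Since the $u_{i,l}$ are $\tau$-periodic,
\begin{equation}\label{shift}
E_l(\sigma\bA,x)=E_l(\bA,x+\tau)\qquad(0\leq l\leq d).
\end{equation}

\begin{lemma}\label{stable}
Every non-zero $\K(x)$-subspace $V$ of $\K(x)^{\rho+1}$ with $\sigma V\subset V$ contains $\be_0$.
\end{lemma}

\begin{proof}
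Suppose that $\be_0\notin V$. Choose a non-zero $\bB=(B_0,\dots,B_\rho)\in V$ with as few non-zero entries among $B_1,\dots,B_\rho$ as possible. At least one of these is non-zero, and we normalize it to be $1$. Then $\sigma\bB-\bB\in V$ has fewer such entries, so it vanishes. Hence $B_1,\dots,B_\rho$ are periodic rational functions, that is, constants, and
\begin{equation}\label{telescope}
\sum_{i=1}^\rho B_ir_i(x)=B_0(x)-B_0(x+\tau).
\end{equation}

We exclude this by summing over poles, as in \cite[Lemma 4.2]{Li} but with exponential weights. For $r\in\C(x)$ and $n\geq1$, let $\Lambda_n(r)$ be the sum over $x_0\in\C$ of $e(-nx_0/\tau)$ times the coefficient of $(x-x_0)^{-k}$ in the Laurent expansion of $r$ at $x_0$. Then $\Lambda_n$ annihilates the right-hand side of \eqref{telescope}.

A triple $(\lambda,b,c)$ contributes to $r_i$ the poles $-\tau(b/q+m)/c$, for $0\leq m<c$, each with coefficient $\lambda(\tau/c)^k$. Its contribution to $\Lambda_n(r_i)$ is $\lambda\tau^kc^{1-k}e\big(nb/(qc)\big)$ if $c\mid n$, and $0$ otherwise. Therefore
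\[
\sum_{n\geq1}\Lambda_n(r_i)z^n=\tau^k\Phi_i^*(z).
\]
So \eqref{telescope} gives $\sum_{i\geq1}B_i\Phi_i^*=0$, which contradicts the independence of the patterns.
\end{proof}

\subsection{Proof of Lemma \ref{interp}}

We have $\rho(M_0+1)>(d+1)(N+\rho\tau)$. Hence there is a non-zero vector $\bA=(0,W_1R_1,\dots,W_\rho R_\rho)$, with $R_i\in\K[x]$ of degree at most $M_0$, such that
\[
E_l(\bA,x)=0\qquad(0\leq l\leq d,\ 1\leq x\leq N+\rho\tau).
\]
Consider the following product over the triples of all $\rho$ patterns:
\[
T(x)=\prod_t\prod_{m=0}^{\rho c_t-1}\big(y_t(x)+m\big)^k\big(y_t(x)-\nu_t+m\big)^{k+1}.
\]
Its degree is at most $(2k+1)\rho^2P$. For $0\leq s\leq\rho$, put $\bA_s=T\,\sigma^s\bA$.

The entry of index $0$ of $\sigma^s\bA$ is $\sum_iA_i(x+s\tau)\sum_{j<s}r_i(x+j\tau)$. Its poles are cancelled by the factors $(y_t+m)^k$. The factors $(y_t-\nu_t+m)^{k+1}$ supply the zeros of $W_i(x)$ that are missing from $W_i(x+s\tau)$. So $\bA_s$ is admissible, of degree at most $M$. By \eqref{shift}, we have $E_l(\bA_s,x)=0$ for all $l$ and $1\leq x\leq N$.

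The $\K(x)$-spans of $\bA,\dots,\sigma^s\bA$ increase strictly with $s$ until they become stable under $\sigma$. The ambient dimension is $\rho+1$, so the span of $\bA_0,\dots,\bA_\rho$ is stable. By Lemma \ref{stable}, we can write $\be_0=\sum_sf_s\bA_s$ with $f_s\in\K(x)$.

Choose $Y\in\K[x]$ with $DY(x)=v_x$ for $1\leq x\leq N$. Write $Yf_s=g_s+g'_s$, where $g_s$ is a polynomial and $g'_s$ vanishes at infinity. Set
\[
\bB=Y\be_0-\sum_sg_s\bA_s=\sum_sg'_s\bA_s.
\]
The first expression shows that $\bB$ is admissible and takes the required values. The second shows that its degree is less than $M$. \qed

\section{Upper and lower bounds for a determinant}

In this section we complete the proof of Proposition \ref{key}.

\subsection{The determinant and its divisibility}

Form the matrix with entries $E_l\big(\binom xaW_i\be_i,\,x\big)$. Its rows are indexed by $0\leq i\leq\rho$ and $0\leq a\leq M$, and its columns by $0\leq l\leq d$ and $1\leq x\leq N$. By Lemma \ref{lift}, its entries lie in $\OO$.

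Among the columns with $l\geq1$, keep a basis of their span, say $r$ of them. Keep also the $N$ columns with $l=0$. The resulting matrix has $n=r+N\leq(d+1)N$ columns. Its row space projects onto $\K^r$, and it contains $\{0\}\times\K^N$ by Lemma \ref{interp}. So it has rank $n$. We fix a non-zero minor $\Delta\in\OO$ of order $n$.

\begin{lemma}\label{divis}
If $\p\in\PP$ lies above a prime $p$ with $M<p\leq X$, then $v_\p(\Delta)\geq N-p\geq N/2$.
\end{lemma}

\begin{proof}
Let $\OO_\p$ be the local ring at $\p$, and let $\mathcal L\subset\OO_\p^n$ be the module spanned by all the rows. Put $\mathcal L_0=\mathcal L\cap(\{0\}\times\OO_\p^N)$.

An element of $\mathcal L_0$ comes from an $\OO_\p$-linear combination $\bA$ of the vectors $\binom xaW_i\be_i$. It vanishes on the $r$ chosen columns, hence on all columns with $l\geq1$. So \eqref{exceptional} gives
\[
E_0(\bA,x)\equiv D\Big(A_0(x)+\sum_{i=1}^\rho\big(A_i(x)\Phi_i^{(p)}(x)+A_i(x)h_i(x)\big)\Big)\pmod\p.
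\]
Since $p>M$, the polynomials $\binom xa$ have $p$-integral coefficients. By \eqref{congr}, the right-hand side depends only on $x\bmod p$.

Thus the image of $\mathcal L_0$ in $(\OO/\p)^N$ has dimension at most $p$, and $\OO_\p^N/\mathcal L_0$ has length at least $N-p$. This module embeds in $\OO_\p^n/\mathcal L$. The latter has length at most $v_\p(\Delta)$, because $\mathcal L$ contains the rows of the minor.
\end{proof}

\subsection{Upper bound}

Let $1\leq x\leq N$ and $a\leq M$. Using \eqref{Mbound}, the inequality $\gamma\geq1/q$ and Lemma \ref{lift}, we have in every complex embedding
\[
\binom xa\leq\Big(\frac{eN}{7\gamma X}\Big)^{7\gamma X}\leq(2q)^{7\gamma X},\qquad
|W_i(x)|\leq(3q^2)^{6\gamma X},\qquad
|h_i(x)|\leq3\gamma X\,q^k.
\]
Moreover $k\leq\gamma X$. From $d+1\leq\rho\leq\sqrt X$ and $\gamma\geq1/\rho$, we also get $\log n\ll\sqrt X\leq\gamma X$. Hadamard's inequality now yields
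\[
\log\big|\mathrm N_{\K/\Q}\Delta\big|\ll[\K:\Q]\,(d+1)N\,\big(\gamma X\log q+\log B\big).
\]
By Lemma \ref{divis}, the left-hand side is at least $\frac N2\big(\vartheta(\PP,X)-\vartheta(\PP,M)\big)$. Finally, $\vartheta(\PP,M)\ll[\K:\Q]\gamma X$ by Chebyshev's bound. This proves Proposition \ref{key}. \qed

\section{Relations invariant under multiplication}

We now study the functions
\begin{equation}\label{Fp}
F_p(a)=\sum_{t=1}^u\lambda_t\,\theta_p(\eta_ta)\qquad(a\in\Z/q\Z),
\end{equation}
where $\eta_t\in G$ and the $\lambda_t$ are roots of unity. In this section, $\tau\geq2$ is a divisor of $q$, and we assume that the $\eta_t$ fall into at most $\kappa$ classes modulo $\tau$.

In Subsection 6.1 we find a progression along which all the arguments $\eta_ta/q$ move slowly. In Subsection 6.2 we apply Proposition \ref{key} along it. In Subsection 6.3 we treat the primes that are small compared with $\tau$.

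\subsection{Choice of a direction}

\begin{lemma}\label{direction}
There are an integer $a_1$, a set $E\subset G$ consisting of one element from each pair $\{\eta_t,-\eta_t\}$, and integers $c(\eta)$ for $\eta\in E$, such that
\[
c(\eta)\equiv a_1\eta\pmod\tau,\qquad1\leq c(\eta)\leq2\tau^{1-1/\kappa}.
\]
\end{lemma}

\begin{proof}
Let $J=\lceil\tau^{1/\kappa}\rceil-1$, so that $J\geq\tau^{1/\kappa}/2$ and $J^\kappa<\tau$. By Dirichlet's approximation theorem, there is $a_1$ with $1\leq a_1\leq J^\kappa$ such that every $a_1\eta_t/\tau$ lies within $1/J$ of an integer. None of these numbers is an integer, as $\eta_t$ is a unit. It remains to choose a sign in each pair.
\end{proof}

For all integers $a,x$ and all $\eta\in E$, we then have
\begin{equation}\label{line}
\eta\Big(a+\frac{a_1qx}\tau\Big)\equiv a\eta+\frac{c(\eta)qx}\tau\pmod q.
\end{equation}

\subsection{A bound on average over the primes}

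We call the list $(\eta_t,\lambda_t)_t$ \emph{non-degenerate} if
\[
\lambda^*(\eta):=\sum_{\eta_t=\eta}\lambda_t+(-1)^{k-1}\sum_{\eta_t=-\eta}\lambda_t
\]
is non-zero for some $\eta\in G$.

\begin{proposition}\label{average}
Let $(\eta_t,\lambda_t)_t$ be non-degenerate, with $\lambda_t\in\K$. Let $D\geq1$ be an integer and $v_0,\dots,v_d:\Z/q\Z\to\OO$ be functions. Let $B\geq D$ bound all conjugates of their values. Let $\PP$ be the set of prime ideals $\p$, above primes $p\geq k+3$ not dividing $q$, such that $DF_p-v_0$ is a linear combination of $v_1,\dots,v_d$ modulo $\p$. Then, for $X\geq12\tau^2$,
\[
\vartheta(\PP,X)\ll[\K:\Q]\,(d+1)\Big((d+ku)\,\tau^{-1/(2\kappa)}X\log q+\log B\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{thetaparity}, replacing $(\eta_t,\lambda_t)$ with $(-\eta_t,(-1)^{k-1}\lambda_t)$ changes neither $F_p$ nor $\lambda^*$. So we may assume that all $\eta_t$ lie in $E$.

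Let $c_0$ be the least value of $c(\eta)$ among the $\eta\in E$ with $\lambda^*(\eta)\neq0$. The characters of $\Z/q\Z$ are linearly independent, so there is $a_0$ with
\[
\sum_{\eta\in E,\ c(\eta)=c_0}\lambda^*(\eta)\,e(a_0\eta/q)\neq0.
\]
Put $\rho=\lceil\tau^{1/(2\kappa)}\rceil$. For $1\leq i\leq\rho$, let $\Phi_i$ be the pattern with triples $\big(\lambda_t,\ a_0\eta_t\bmod q,\ ic(\eta_t)\big)$. Then $\Phi_i^*$ vanishes at $z=0$ to order exactly $ic_0$. Hence these patterns are independent. Their lengths are at most $4u\tau^{1-1/(2\kappa)}$, and \eqref{line} gives
\[
\Phi_i^{(p)}(x)=F_p(a_0+ia_1qx/\tau).
\]
We apply Proposition \ref{key} with $u_{i,l}(x)=v_l(a_0+ia_1qx/\tau)$. Here $\gamma\leq(d+1+4ku)\tau^{-1/(2\kappa)}$ and $3\rho^2\tau\leq12\tau^2$.
\end{proof}

\subsection{A bound for each prime}

\begin{proposition}\label{single}
Let $p\geq k+3$ be a prime not dividing $q$. Let $U$ be a subgroup of $G$ of order $u$ that contains $-1$ and meets at most $\kappa$ classes modulo $\tau$. Let $\lambda:U\to\overline\F_p^\times$ be a character with $\lambda(-1)=(-1)^{k-1}$. If $\tau^{1/\kappa}>pu$, the function $a\mapsto\sum_{\eta\in U}\lambda(\eta)\theta_p(\eta a)$ is not identically zero on $\Z/q\Z$.
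\end{proposition}

\begin{proof}
Consider the following element of $\F_p(z)$:
\[
R(z)=\sum_{a\geq1}a^{p-1-k}z^a=\Big(z\frac d{dz}\Big)^{p-1-k}\frac z{1-z}.
\]
It satisfies $R(1/z)=(-1)^{k-1}R(z)$, and $(1-z)^{p-k}R(z)$ is a polynomial of degree at most $p-k$. The series $\Gamma(z)=\sum_{a\geq0}H_p(a/q)z^a$, reduced modulo $p$, is a rational function whose denominator is a power of $1-z$. By \eqref{Hp},
\[
(1-z^q)\Gamma(z)=\sum_{a=0}^{q-1}\theta_p(a)z^a+q^kz^qR(z).
\]
Let $\zeta\in\overline\F_p$ be a primitive $q$-th root of unity. Evaluating at $\zeta^b$, with $b\not\equiv0\bmod q$, we obtain $\sum_a\theta_p(a)\zeta^{ab}=-q^kR(\zeta^b)$.

Suppose that the function in the statement vanishes. Apply Lemma \ref{direction} to the elements of $U$. We take Fourier transforms and note that $\eta$ and $-\eta$ contribute equally. As $p$ is odd, this gives
\begin{equation}\label{fourier}
\sum_{\eta\in E}\lambda(\eta)^{-1}R(\zeta^{b\eta})=0\qquad(b\not\equiv0\bmod q).
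\end{equation}
For $a\in\Z$, put
\[
\Psi_a(z)=\prod_{\eta\in E}\big(1-\zeta^{a\eta}z^{c(\eta)}\big)^p\cdot\sum_{\eta\in E}\lambda(\eta)^{-1}R\big(\zeta^{a\eta}z^{c(\eta)}\big).
\]
Since $|E|=u/2$, this is a polynomial of degree at most $pu\tau^{1-1/\kappa}<\tau$.

Let $z=\zeta^{qx/\tau}$ be a $\tau$-th root of unity, and let $b=a+a_1qx/\tau$. By \eqref{line}, we have $\zeta^{a\eta}z^{c(\eta)}=\zeta^{b\eta}$. If $b\not\equiv0$, then $\Psi_a(z)=0$ by \eqref{fourier}. If $b\equiv0$, then $\Psi_a(z)=0$ because the pole of $R$ at $1$ has order less than $p$. So $\Psi_a$ has $\tau$ roots, and it vanishes identically.

Let $c_0=\min_Ec(\eta)$. Since $R(z)=z+O(z^2)$, the coefficient of $z^{c_0}$ in $\Psi_a$ is $\sum_{c(\eta)=c_0}\lambda(\eta)^{-1}\zeta^{a\eta}$. It vanishes for every $a$, which contradicts the linear independence of characters.
\end{proof}

\section{Conclusion}

In Subsection 7.1 we turn the vanishing of one $L$ value into a relation of the form \eqref{Fp}, using the Frobenius as in \cite{Wa1,Fr,Si}. Theorems \ref{main}, \ref{thmindiv} and \ref{thmCM} are proved in Subsections 7.2, 7.3 and 7.4 respectively.

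\subsection{From an irregular prime to a short relation}

In Subsections 7.1 and 7.2, implied constants depend only on $S$. Put
\[
h_0=2\prod_{\ell\in S}\ell(\ell-1),\qquad S'=\{r\ \text{prime}:r\mid h_0\},\qquad f_0=2\prod_{r\in S'}(r-1),\qquad\kappa=\max S'.
\]
Let $Y\geq2$ be a parameter. For $r\in S'$, let $r^{t_r}$ be the least power of $r$ that is at least $Y$, and put $T=\prod_{r\in S'}r^{t_r}$.

We call a prime $p\notin S'$ \emph{generic} if $v_r(p^{f_0}-1)\leq t_r$ for all $r\in S'$. The congruence $x^{f_0}\equiv1$ has at most $2f_0$ solutions modulo $r^{t_r+1}$. So the non-generic primes have density $O(1/Y)$.

Let $q\geq3$ have all its prime factors in $S$, and put
\[
U=\{\eta\in G:\eta^{h_0T}=1\},\qquad u=|U|,\qquad\K=\Q\big(e(1/(h_0T))\big).
\]
There is a constant $A=A(S)\geq1$ such that $u\ll Y^A$ and $[\K:\Q]\ll Y^A$. All prime factors of $|G|$ lie in $S'$.

\begin{lemma}\label{trace}
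Let $\chi\in\X(S)$ have conductor $q$. For $p\geq k+3$ outside $S'$, put $F_p(a)=\sum_{\eta\in U}\chi(\eta)\theta_p(\eta a)$.
\begin{enumerate}
\item[$(i)$] Every character of $G$ that agrees with $\chi$ on $U$ equals $\chi^j$ for some $j\equiv1\bmod T$. In particular, it is a Galois conjugate of $\chi$.
\item[$(ii)$] We have $F_p(a)=0$ for $a\notin G$, and
\[
F_p(a)=\frac u{|G|}\sum_{\psi|_U=\chi|_U}\overline\psi(a)S_p(\psi)\qquad(a\in G).
\]
\item[$(iii)$] If $p$ is generic and irregular for $(k,\chi)$, then $F_p$ vanishes identically modulo some prime ideal of $\K$ above $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $G_1$ be the subgroup of classes congruent to $1$ modulo every odd prime factor of $q$, and modulo $4$ if $q$ is even. It is a product of cyclic $\ell$-groups for distinct primes $\ell$, and its index divides $h_0$. If the $\ell$-factor is non-trivial, its subgroup of order $\ell$ is the kernel of reduction modulo $q/\ell$. On this kernel $\chi$ is non-trivial, by primitivity. So $\chi$ is injective on $G_1$, and the order of $\ker\chi$ divides $h_0$.

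A character trivial on $U$ has the form $\psi_0^{h_0T}$. The character $\psi_0^{h_0}$ is trivial on $\ker\chi$, so it is a power of $\chi$. This gives the first assertion. The exponent $j$ is prime to the order of $\chi$, whose prime factors all divide $T$.

$(ii)$ Suppose that a prime $\ell$ divides both $a$ and $q$. The kernel of reduction modulo $q/\ell$ fixes $a$. It has order $\ell$ or $\ell-1$, so it lies in $U$. The sum of $\chi$ over it is zero, whence $F_p(a)=0$. The formula for $a\in G$ follows from the orthogonality of characters.

$(iii)$ By \eqref{LS}, we have $S_p(\chi)\equiv0$ modulo a prime $\mathfrak P$ of $\overline\Q$ above $p$. As $\theta_p$ takes its values in $\F_p$, we get $S_p(\chi^{p^i})\equiv S_p(\chi)^{p^i}\equiv0$ for all $i\geq0$.

In $\prod_{r\in S'}\Z_r^\times$, the element $p^{f_0}$ topologically generates $\prod_r(1+r^{v_r}\Z_r)$, where $v_r=v_r(p^{f_0}-1)$. Indeed, it generates each factor, and the factors are pro-$r$ groups for distinct primes $r$. Since $v_r\leq t_r$, every $j\equiv1\bmod T$ is congruent to a power of $p$ modulo the order of $\chi$. By $(i)$ and $(ii)$, $F_p$ vanishes modulo $\mathfrak P$.
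\end{proof}

Next we choose $\tau$. Put $\beta=1/(3|S|)$ and $c_1=\beta/(2\kappa)$.

\begin{lemma}\label{tau}
Let $q$ be large enough in terms of $S$, and let $Y\leq q^\beta$ and $2\leq Z\leq q$. Then $q$ has a divisor $\tau$ with $Z^\beta\leq\tau\leq\kappa Z^\beta$ such that $U$ meets at most $\kappa$ classes modulo $\tau$.
\end{lemma}

\begin{proof}
Let $\ell^n\geq q^{3\beta}$ be the largest prime power dividing $q$. Let $v=v_\ell(h_0T)$, so that $\ell^v\ll Y$. Take for $\tau$ the least power of $\ell$ that is at least $Z^\beta$. It divides $\ell^{n-v}$ when $q$ is large. An $\ell$-adic unit whose $h_0T$-th power is $1$ modulo $\ell^n$ is congruent modulo $\ell^{n-v}$ to a root of unity of $\Z_\ell$. There are $\max(2,\ell-1)\leq\kappa$ such roots.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $c=c_1^2/(3A+4)$, which is less than $\beta$, and take $Y=Q^c$. By enlarging $C$, we may assume that $Q$ is large. Let $X$ be large in terms of $Q$. In particular, $u\leq X$ for every $q$.

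Let $p\leq X$ be a generic prime in $\mathcal E(Q)$. Let $(k,\chi)$ be a pair as in the theorem for which $p$ is irregular, and let $q\geq Q$ be the conductor of $\chi$. By Lemma \ref{trace}, the function $F_p$ attached to $\lambda=\chi|_U$ vanishes modulo a prime ideal of $\K$ above $p$.

We first apply Lemma \ref{tau} with $Z=q$. Proposition \ref{single} gives $q^{2c_1}\leq\tau^{1/\kappa}\leq pu\leq X^2$. Hence
\begin{equation}\label{range}
q^{c_1}\leq X.
\end{equation}

Now fix $q\geq Q$ satisfying \eqref{range}, an integer $k\leq q^c$, and a character $\lambda$ of $U$ with $\lambda(-1)=(-1)^{k-1}$. The list $(\eta,\lambda(\eta))_{\eta\in U}$ is non-degenerate, since $\lambda^*(1)=2$. We apply Lemma \ref{tau} again, this time with $Z=q^{c_1}$. By \eqref{range}, we have $12\tau^2\leq12\kappa^2X^{2/3}\leq X$. Moreover $\tau^{-1/(2\kappa)}\leq q^{-c_1^2}$.

Proposition \ref{average} applies with $d=0$, $D=B=1$ and $v_0=0$. It shows that the primes $p\leq X$ arising from this triple $(q,k,\lambda)$ satisfy
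\[
\sum\log p\ll Y^{2A}\,k\,q^{-c_1^2}X\log q.
\]
There are $O(Y^A)$ choices of $\lambda$ and at most $q^c$ choices of $k$. Since $Y\leq q^c$, summing over all triples gives
\[
\sum_{\substack{p\in\mathcal E(Q),\ p\leq X\\p\ \text{generic}}}\log p
\ll X\sum_{q\geq Q}q^{(3A+2)c-c_1^2}\log q
=X\sum_{q\geq Q}q^{-2c}\log q\ll Q^{-c}X.
\]
Here $q$ runs through integers composed of primes of $S$, over which $\sum q^{-c}\log q$ converges. The non-generic primes have density $O(1/Y)=O(Q^{-c})$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{thmindiv}}

Write $\delta(k,\chi)=d+1$. The matrix of conjugates of a $\Q$-basis of $\Q(\chi)$ is invertible. So $d+1$ is also the dimension over $\Q$ of the subspace of $\A$ spanned by $1$ and the coordinates of $L_\A(k,\chi)$ in such a basis. By \eqref{LS}, there are $\alpha_0,\dots,\alpha_d\in\Q(\chi)$ and, for every large $p$, elements $\xi_{l,p}\in\F_p$ with
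\begin{equation}\label{expand}
S_p(\chi)\equiv\alpha_0+\sum_{l=1}^d\xi_{l,p}\,\alpha_l\pmod p.
\end{equation}

Suppose that we have a non-degenerate list, with coefficients in a subfield $\K$ of $\Q(\chi)$, and a constant $\varrho\in\Q(\chi)$ such that, for all large $p$,
\begin{equation}\label{tr}
F_p(a)=\Tr_{\Q(\chi)/\K}\big(\varrho\,\overline\chi(a)S_p(\chi)\big)\qquad(a\in\Z/q\Z).
\end{equation}
Take $v_l(a)=D\Tr_{\Q(\chi)/\K}(\varrho\,\overline\chi(a)\alpha_l)$, where $D$ clears all denominators. By \eqref{expand}, the set $\PP$ of Proposition \ref{average} contains all but finitely many prime ideals. Letting $X\to+\infty$, we obtain
\begin{equation}\label{dimbound}
(d+1)^2\gg\frac{\tau^{1/(2\kappa)}}{ku\log q}.
\end{equation}

\smallskip
$(i)$ We use the list $(\eta,\chi(\eta))_{\eta\in U}$ of Subsection 7.1, with $Y=2$, but now with $\K=\Q(\chi(U))$. By Lemma \ref{trace}$(i)$, the characters that agree with $\chi$ on $U$ are exactly its conjugates over $\K$. So Lemma \ref{trace}$(ii)$ gives \eqref{tr} with $\varrho=u/|G|$. Here $u$ is bounded in terms of $S$. Taking $Z=q$ in Lemma \ref{tau}, we deduce from \eqref{dimbound} that $d+1\geq q^{c_1/3}$ for large $q$.

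\smallskip
$(ii)$ Let $q$ be prime, and let $\chi$ have order $m>1$. Write $\omega(m)$ for the number of prime factors of $m$. For each prime $r\mid m$, choose $g_r\in G$ such that $\chi(g_r)$ has order $r$. Define a list, with $\K=\Q$, by expanding in the group ring
\[
\sum_t\lambda_t[\eta_t]=\Big(\sum_{\eta\in\ker\chi}[\eta]\Big)\prod_{r\mid m}\big(1-[g_r]\big).
\]
It has $u=2^{\omega(m)}|\ker\chi|$ terms. The sum $\widehat\lambda(\psi)=\sum_t\lambda_t\overline\psi(\eta_t)$ is non-zero exactly when $\psi=\chi^j$ with $j$ prime to $m$. In particular $\widehat\lambda(\chi)\neq0$, so the list is non-degenerate by \eqref{parity}. Fourier inversion on $G$, together with $F_p(0)=0$, gives \eqref{tr} with $\varrho=\widehat\lambda(\chi)/(q-1)$.

We use \eqref{dimbound} with $\tau=q$ and with $u$ in place of $\kappa$. If $u\leq(\log q)^{4/5}$ and $q$ is large, we obtain $d+1\geq\exp\big((\log q)^{1/6}\big)$.

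It remains to check that $u\leq(\log q)^{4/5}$ for almost all characters. There are $\gg Y\pi(Y)$ characters of prime conductor $q\leq Y$ satisfying \eqref{parity}, and we may discard those with $q\leq\sqrt Y$. By a theorem of Erd\H os \cite{Er}, we have $\omega(q-1)\leq1.1\log\log q$ for all but $o(\pi(Y))$ primes $q\leq Y$. For the remaining primes, $2^{\omega(m)}\leq(\log q)^{0.77}$.

At most $q/h$ characters modulo $q$ have a kernel of order $h$, and such characters exist only if $q\equiv1\bmod h$. Put $H=(\frac12\log Y)^{0.03}$. By the Brun--Titchmarsh inequality, the number of characters with $|\ker\chi|>H$ is
\[
\ll Y\pi(Y)\sum_{H<h\leq\sqrt Y}\frac1{h\varphi(h)}+\sum_{h>\sqrt Y}\frac{Y^2}{h^2}=o\big(Y\pi(Y)\big).
\]
All the other characters satisfy $u\leq(\log q)^{4/5}$. \qed

\subsection{Proof of Theorem \ref{thmCM}}

Let $d+1$ be the dimension in the statement. It is the dimension of the span of $1$ and the elements $(\theta_p(a))_p$. Choose a basis $1,\xi_1,\dots,\xi_d$ of this span. There are an integer $D\geq1$ and functions $v_l:\Z/q\Z\to\Z$ such that, for all large $p$ and all $a$,
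\[
D\theta_p(a)\equiv v_0(a)+\sum_{l=1}^d\xi_{l,p}\,v_l(a)\pmod p.
\]

Take $\K=\Q$, $\tau=q$ and $P=\lceil\sqrt{d+1}\,\rceil$. Consider the patterns consisting of a single triple $(1,b,c)$, with
\[
1\leq b<q,\qquad1\leq c\leq P,\qquad\gcd(b,c)=1.
\]
Since $\sum_{\ell\ \mathrm{prime}}\ell^{-2}<1/2$, their number $\rho$ is at least $(q-1)P/2$.

These patterns are independent. Indeed, the rational function attached to $(b,c)$ has a pole at $z_0=e\big(-b/(qc)\big)$, and $z_0^q$ has order exactly $c$. So $z_0$ is not a pole of the function attached to $(b',c')$ when $c'<c$. Nor is it one when $c'=c$ and $b'\neq b$. Looking at the largest $c$ that occurs in a linear relation, we see that the relation is trivial.

We apply Proposition \ref{key} with the functions $x\mapsto v_l(b+cx)$. Here $\gamma\ll k\sqrt{d+1}/q$, and $\PP$ contains all large primes. Letting $X\to+\infty$ gives
\[
1\ll\frac{k(d+1)^{3/2}\log q}q,
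\]
which is the stated bound. \qed

\end{document}
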